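\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\BB}{\mathsf{BB}}

\title{Matching Bounds for Learning Product Distributions under Communication Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ nodes holds a sample from a $d$-dimensional product distribution and may send $k$ bits about it. Known general results for this problem are lower bounds, whose tightness has been checked one model at a time. We give a single formula that is tight for every product model. It is a knapsack problem built from the quantiles of the one-dimensional scores, and it determines the Fisher information available from $k$ bits up to universal constants, with no assumption on the tails. Applied to likelihood ratios, the same formula gives the sample complexity of deciding between two arbitrary distributions in every coordinate, under independent, sequential and blackboard protocols. For products of monotone likelihood ratio families it gives the interactive minimax risk at all $n$, $k$ and $d$, up to constants under a doubling condition. As an application we settle the question of Barnes, Han and \"Ozg\"ur on estimating Gaussian variances. For $n\ge d\ge k$ the risk is of order $d^2/(nk\min\{k,\log(2+d/k)\})$ with interaction, and of order $d^2/(nk)$ without it.
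\end{abstract}

\section{Introduction}

How much of the statistical information in a high-dimensional sample survives when the sample is reduced to $k$ bits? We study this question in the model
\[
X^{(1)},\ldots,X^{(n)}\overset{\text{i.i.d.}}{\sim}P_\theta=P_{1,\theta_1}\times\cdots\times P_{d,\theta_d},
\]
where the factors may belong to different families. Node $j$ holds $X^{(j)}$, and the nodes follow one of three kinds of protocol:
\begin{enumerate}
\item Independent protocols $\Pi_\Ind$: every node sends $k$ bits without seeing any other message.
\item Sequential protocols $\Pi_\Seq$: the nodes send $k$ bits in turn, and each sees the earlier messages.
\item Blackboard protocols $\Pi_\BB$: the nodes write publicly, in an adaptive order and possibly many times, but each writes at most $k$ bits in total.
\end{enumerate}
An estimator $\hat\theta$ is computed from the transcript. The quantity of interest is
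\[
\inf_{(\Pi,\hat\theta)}\sup_{\theta}\bE_\theta\|\hat\theta-\theta\|_2^2 .
\]

The first lower bounds for such problems came from data processing inequalities \cite{zhang,garg,braverman}. Barnes, Han and \"Ozg\"ur \cite{bho} proposed to treat all models together by asking for the largest Fisher information in a $k$-bit message. They showed that its trace is $O(2^k)$ if the score has bounded variance in every direction, and $O(k^{2/p})$ if the score has bounded $\Psi_p$ norm in every direction. Bounds for other losses, under variance or sub-Gaussian conditions, are proved in \cite{how,acst}. Matching protocols are known for particular models, notably Gaussian and Bernoulli means \cite{garg,how,acst,caiwei} and discrete distributions \cite{act,cko}. These results do not say which bound, if any, is right for a new model. In particular, \cite{bho} left open whether the rate $k^2$ is correct for Gaussian variances.

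A second line of work allows arbitrary distributions but concerns a single binary decision. It bounds the worst-case loss caused by quantizing a likelihood ratio \cite{bnop,pjl}, shows that sequential interaction does not reduce the sample complexity \cite{kpj}, and studies the information cost of a test on a blackboard \cite{kj}. The competition among many coordinates for the same $k$ bits does not arise there.

In this paper we resolve that competition for all product models. We define an explicit function $\Phi_k(f;r)$, which measures the worth of $r$ of the $k$ bits to a coordinate with score $f$. The budget $r$ may be far below one bit. Every protocol is dominated by some allocation $r_1+\cdots+r_d\le k$, and every allocation is achievable. We prove this principle for the Fisher information matrix (Theorem~\ref{thm:fisher}), for $d$ simultaneous tests between arbitrary distributions (Theorem~\ref{thm:cube}), and for the minimax risk of monotone likelihood ratio families (Theorem~\ref{thm:risk}). The last two results are non-asymptotic, and need neither differentiability nor bounded likelihood ratios. For Gaussian variances we obtain the risk under all three kinds of protocol (Corollary~\ref{cor:var}). Interaction is known to help under structural constraints such as sparsity \cite{role}. Here it gains a factor of up to $\log d$ when the parameter set is just a cube.

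Several of our tools have precedents. The expression for Fisher information through conditional means of the score is the starting point of \cite{bho}. Hypercube bounds with likelihood ratios in place of scores appear in \cite{how,acst}, and the reduction to one node at a time is in the spirit of the cut-and-paste arguments of \cite{jayram,braverman}. Dyadic levels are used for a single test in \cite{bnop,pjl}. Our encoder draws on Tunstall coding \cite{tunstall}, on reporting the position of an unusually large value \cite{hadar}, on the hemisphere mechanism of \cite{djw}, and on the partitioning of alphabets in \cite{act}. Describing risk through a modulus of continuity goes back to \cite{dl}, and to \cite{rs} under local privacy.

\subsection{Organization of the Paper}
Section~\ref{sec:fisher} defines $\Phi_k$, characterizes the Fisher information of one message, and works out examples. Section~\ref{sec:est} treats testing and estimation with $n$ nodes. The longer proofs are in the Appendix.

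Throughout, $k\ge1$ is an integer, $\log$ has base two, and mutual information is in nats. We write $\mu f=\int f\,d\mu$ and $a\wedge b=\min\{a,b\}$. The constants $c,C$ and those in $\lesssim,\asymp$ are universal unless stated otherwise. Sample spaces are standard Borel. As in \cite{how,acst}, the nodes and the estimator share public randomness $U$. Corollary~\ref{cor:var} holds without it as well.

\section{Fisher Information from a Quantized Sample}\label{sec:fisher}

Fix $\theta$, and let $X=(X_1,\ldots,X_d)$ have independent coordinates with laws $\mu_i=P_{i,\theta_i}$. Suppose that each factor is differentiable in quadratic mean, with mean-zero score $S_i\in L^2(\mu_i)$. Put $S=(S_1(X_1),\ldots,S_d(X_d))$. A \emph{$k$-bit quantizer} is a randomized map from $(X,U)$ to a message $M\in[2^k]$. Its Fisher information matrix is (cf.\ \cite[Lemma 1]{bho})
\[
I_M=\bE\big[\bE[S|M,U]\,\bE[S|M,U]^T\big].
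\]

For $f\in L^2(\mu)$ and each \emph{level} $\ell=1,2,\ldots$, define a quantile, a value and a price:
\[
q_\ell=\inf\{y\ge0:\mu(|f|>y)\le2^{-\ell}\},\qquad
v_\ell=2^{-\ell}q_\ell^2,\qquad
w_\ell=\max\{\ell2^{-\ell},\,k2^{-k}\}.
\]
The values sum to $\mu f^2$ within a factor of two. The price is the order of the entropy of an event of probability $2^{-\ell}$, with a floor that reflects the size of the message alphabet. Equivalently, $w_\ell=(\ell\wedge k)2^{-(\ell\wedge k)}$. For $r\ge0$ let
\begin{align}
G(r)&=\sup\Big\{\sum_\ell x_\ell v_\ell:\ 0\le x_\ell\le1,\ \sum_\ell x_\ell w_\ell\le r\Big\},\nonumber\\
\Phi_k(f;r)&=G(r)+\sum_\ell (r\wedge2^{-\ell})\,v_\ell .\label{eq:phi}
\end{align}
Thus $G$ is a fractional knapsack problem, solved by taking levels in decreasing order of $v_\ell/w_\ell$. The function $\Phi_k(f;\cdot)$ is concave and nondecreasing, and vanishes at $0$. In particular $\Phi_k(f;Kr)\le K\Phi_k(f;r)$ for $K\ge1$. Since $w_\ell\le1/2$, the choice $x_\ell=2^{-\ell}$ on the levels with $2^{-\ell}<r$ is feasible. Hence
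\begin{equation}\label{eq:GJ}
G(r)+J(r)\le\Phi_k(f;r)\le2G(r)+J(r),\qquad\text{where } J(r)=r\sum_{\ell:\,2^{-\ell}\ge r}v_\ell .
\end{equation}
The set of \emph{allocations} is $\calR_k=\{r\in[0,\infty)^d:\sum_ir_i\le k\}$.

\subsection{Matching Bounds on $I_M$}

\begin{thm}\label{thm:fisher}
For every product model and all $k$ and $d$:
\begin{itemize}
\item[(i)] For every $k$-bit quantizer there is $r\in\calR_k$ with $[I_M]_{i,i}\le C\,\Phi_k(S_i;r_i)$ for all $i$.
\item[(ii)] For every $r\in\calR_k$ there is a $k$-bit quantizer with $I_M\succeq c\,\mathrm{diag}\big(\Phi_k(S_i;r_i)\big)_{i\le d}$.
\end{itemize}
Consequently,
\[
\sup_M\Tr(I_M)\asymp\sup_{r\in\calR_k}\sum_i\Phi_k(S_i;r_i),\qquad
\inf_M\Tr(I_M^{-1})\asymp\inf_{r\in\calR_k}\sum_i\frac1{\Phi_k(S_i;r_i)} .
\]
If the scores are identically distributed, then $\sup_M\Tr(I_M)\asymp d\,\Phi_k(S_1;k/d)$.
\end{thm}

The theorem rests on two lemmas, proved in Appendices~\ref{app:budget} and~\ref{app:encoder}. The first extracts an allocation from an arbitrary quantizer. One allocation works for all functions at once.

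\begin{lem}\label{lem:budget}
Let $X_i\sim\mu_i$ be independent, and let $M$ be a randomized function of $X$ with at most $2^k$ values. There is $r\in\calR_k$ such that, for all $i$ and all $f\in L^2(\mu_i)$,
\[
\Var\big(\bE[f(X_i)|M]\big)\le C\,\Phi_k(f;r_i).
\]
\end{lem}

The second lemma builds a quantizer from an allocation. For later use, it also describes the quantizer under laws other than the one it was designed for. The number $a_i$ below is the probability that room is left in the message for coordinate $i$.

\begin{lem}\label{lem:encoder}
Let $s_i\in L^2(\mu_i)$ have mean zero, let $r\in\calR_k$, and put $\eta=10^{-3}$. Discard the coordinates with $\Phi_k(s_i;r_i)=0$. There are
\begin{itemize}
\item bounded nondecreasing functions $\varphi_i$ of $s_i$ with $\varphi_i^2\le\varphi_is_i$,
\item numbers $\beta_i>0$, and weights $\alpha_{ii'}\ge0$ with $\sum_{i'}\alpha_{ii'}\le1$,
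\end{itemize}
with the following properties. Writing $\sigma_i^2=\mu_i\varphi_i^2$ and $\psi_i=\varphi_i-\mu_i\varphi_i$, we have
\[
\kappa_i:=\beta_i\sigma_i^2\ge c\,\Phi_k(s_i;r_i).
\]
For every set $\calA$ of active coordinates there are a $k$-bit quantizer and statistics $T_i=T_i(M,U)$, $i\in\calA$, such that whenever $X$ has a product law $\prod_i\nu_i$, there are $a_i\in[0,1]$ with
\begin{itemize}
\item[(a)] $\bE T_i=a_i\beta_i\,\nu_i\psi_i$;
\item[(b)] $\bE T_i^2\le2\beta_i(\sigma_i^2+a_i\,\nu_i\psi_i^2)$;
\item[(c)] $1-a_i\le\eta\sum_{i'\in\calA}\alpha_{ii'}a_{i'}\big(1+\nu_{i'}\psi_{i'}^2/\sigma_{i'}^2\big)$;
\item[(d)] if $\nu_i=\mu_i$ for all $i$, then $\bE[T_is_i]\ge a_i\kappa_i$, and $\bE[T_iT_{i'}]=\bE[T_is_{i'}]=0$ for $i\ne i'$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
For (i), apply Lemma~\ref{lem:budget} conditionally on $U$, average the allocations, and use concavity.

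For (ii), use Lemma~\ref{lem:encoder} with $s_i=S_i$ and all coordinates active. Since $\mu_i\psi_i^2\le\sigma_i^2$, we have $a_i\ge1/2$ and $\bE T_i^2\le4\kappa_i$. For $u\in\mathbb{R}^d$ put $T=\sum_iu_iT_i$. By the Cauchy--Schwarz inequality and (d),
\[
u^TI_Mu\ge\frac{(\bE[T\langle u,S\rangle])^2}{\bE T^2}\ge\frac1{16}\sum_iu_i^2\kappa_i .
\]
The consequences follow from $[I_M^{-1}]_{i,i}\ge1/[I_M]_{i,i}$ and concavity.
\end{proof}

\subsection{Applications to Common Statistical Models}

In the next corollary the scores are identically distributed, and
\begin{equation}\label{eq:Lambda}
V_k=\sup_M\Tr(I_M),\qquad \bar k=k\wedge d,\qquad \Lambda=\min\{k,\log(2+d/k)\}.
\end{equation}
The calculations are in Appendix~\ref{app:examples}.

\begin{cor}\label{cor:examples}
With constants that depend only on $p$, $\gamma$ and the constants in the hypotheses:
\begin{itemize}
\item[(i)] If $q_\ell\asymp\ell^{1/p}$ with $0<p\le2$, then $V_k\asymp\bar k\,\Lambda^{2/p-1}$.
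\item[(ii)] If $q_\ell\asymp2^{\ell/\gamma}$ with $\gamma>2$, then $V_k\asymp2^{2k/\gamma}$ whenever $2^k\le d$.
\item[(iii)] If every coordinate is $\mathrm{Bern}(\theta)$ with $0<\theta\le1/2$, then
\[
V_k\asymp\min\Big\{\frac d\theta,\ \frac{k}{\theta^2\log(1/\theta)},\ \frac{2^k}{\theta}\Big\}.
\]
\end{itemize}
\end{cor}

Part (i) covers Gaussian means ($p=2$) and variances ($p=1$). For $p<2$ it shows that the growth $k^{2/p}$ permitted by \cite{bho} is attained while $k\lesssim\log d$, and not beyond. Part (ii) covers the location of a Gamma distribution with shape $\gamma$, so every exponential rate below $2^k$ occurs in a classical model.

The second term in \eqref{eq:phi} is needed. Take $k=1$ and a score with $v_\ell\asymp1$ for $\ell\le\log d$, decaying geometrically afterwards. Then $d\,G(1/d)\asymp1$, while $V_1\asymp\log d$. Here the one bit should be spent on the sign of a random linear combination of the coordinates.

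Independence is needed too. For the off-diagonal entries of a Gaussian covariance matrix, the scores at the identity are the dependent sub-exponential variables $X_iX_{i'}$. The signs of $k$ coordinates then carry a trace of order $k^2$ for all $2\le k\le d$, which exceeds the formula in (i) when $k\gg\log d$.

\section{Distributed Parameter Estimation}\label{sec:est}

\subsection{Problem Formulation}
Given $U$, a blackboard protocol is a binary tree. Each internal vertex names the node that writes the next bit, and each node is named at most $k$ times along any path. Let $Y$ be the transcript. We use two standard facts.
\begin{itemize}
\item[(B1)] Given $U$ and the samples and private randomness of all nodes other than $j$, the transcript is a randomized function of $X^{(j)}$ with at most $2^k$ values.
\item[(B2)] Independent samples remain independent given $(Y,U)$. This holds because the probability of a transcript given the samples and $U$ is a product of one factor per node.
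\end{itemize}
Let $\Theta=\prod_i\Theta_i$, where each $\Theta_i$ is a bounded interval of length $|\Theta_i|$. Write $R_\BB(n)\le R_\Seq(n)\le R_\Ind(n)$ for the minimax squared $\ell^2$ risks over $\Theta$.

At finite sample sizes we replace the score by a secant. For any two distributions $P,Q$, put
\[
\mu=\frac{P+Q}2,\qquad s=\frac{dQ-dP}{dQ+dP},\qquad D_k(P,Q;r)=\Phi_k(s;r),
\]
with quantiles taken under $\mu$. Then $dQ=(1+s)d\mu$ and $dP=(1-s)d\mu$. Since $|s|\le1$, we have $D_k\le2$.

\subsection{Main Results for Distributed Parameter Estimation}

We begin with two candidates per coordinate. Let $(P_i^0,P_i^1)$, $i\le d$, be arbitrary pairs of distributions. The samples are drawn from $\prod_iP_i^{z_i}$ for an unknown $z\in\{0,1\}^d$. Write $D_i(r)=D_k(P_i^0,P_i^1;r)$.

\begin{thm}\label{thm:cube}
\begin{itemize}
\item[(i)] Let $Z$ be uniform on $\{0,1\}^d$. For every blackboard protocol there is $r\in\calR_k$ such that, for all $i$, the laws of $(Y,U)$ given $Z_i=0$ and given $Z_i=1$ are at total variation distance $\Delta_i\le C\sqrt{nD_i(r_i)}$.
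\item[(ii)] For every $r\in\calR_k$ there are an independent protocol and an estimator with $\bP_z(\hat z_i\ne z_i)\le C/(nD_i(r_i))$ for all $z$ and $i$.
\end{itemize}
Hence, under each of $\Pi_\Ind$, $\Pi_\Seq$ and $\Pi_\BB$, the least number of nodes for which $\max_{z,i}\bP_z(\hat z_i\neq z_i)\le1/10$ is possible satisfies
\[
n^*\asymp\inf_{r\in\calR_k}\max_i\frac1{D_i(r_i)} .
\]
\end{thm}

The proof is in Appendix~\ref{app:cube}. It compares each of $P_i^0$ and $P_i^1$ with their normalized overlap, which has a bounded density with respect to both. This is why the two distributions may even have different supports.

For continuous parameters and real $t>0$, define
\begin{align*}
\omega_i(t,r)&=\sup\{|a-b|:\ a,b\in\Theta_i,\ t\,D_k(P_{i,a},P_{i,b};r)\le1\},\\
\Omega(t)&=\inf_{r\in\calR_k}\sum_i\omega_i(t,r_i)^2 .
\end{align*}
The modulus $\omega_i$ is nonincreasing in both arguments. A family on the real line has \emph{monotone likelihood ratio} (MLR) if its densities satisfy $p_a(x)p_b(y)\ge p_a(y)p_b(x)$ for $a<b$ and $x<y$. We also use the term when a real sufficient statistic has this property. All natural one-parameter exponential families and all log-concave location families are MLR. An MLR family is stochastically increasing in its parameter \cite[Section 3.4]{lr}.

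\begin{thm}\label{thm:risk}
The following hold for all $n$, $k$ and $d$.
\begin{itemize}
\item[(i)] For arbitrary families, $R_\BB(n)\ge c\,\Omega(Cn)$.
\item[(ii)] For MLR families and every $B\ge1$,
\[
R_\Seq(n)\le C\,\Omega\Big(\frac{n}{CB^2}\Big)+C4^{-B}\sum_i|\Theta_i|^2 .
\]
\item[(iii)] If the families are MLR and, for some $A\ge2$, $\omega_i(t/2,r)\le A\,\omega_i(t,r)$ for all $i,t,r$, then
\[
R_\BB(n)\asymp R_\Seq(n)\asymp\Omega(n),
\]
with constants that depend only on $A$.
\end{itemize}
\end{thm}

Some condition is needed in (iii). A modulus compares only two points, so it does not count the bits needed to locate a parameter in a very long interval.

The upper bounds use a search based on the next lemma, proved in Appendix~\ref{app:seq}. The difficulty is that a coordinate whose parameter lies far from the tested pair can fill the messages and crowd out the others. The proof shows that such a coordinate is also decided quickly, after which it falls silent.

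\begin{lem}\label{lem:seq}
Let the families be MLR and let $r\in\calR_k$. For each $i$ in a nonempty set, let $\theta_i^-<\theta_i^+$ satisfy $t\,D_k(P_{i,\theta_i^-},P_{i,\theta_i^+};r_i)\ge1$. There is a sequential protocol with at most $Ct$ nodes that labels each such $i$ ``high'' or ``low'', with the following guarantee for every $\theta\in\Theta$. If $\theta_i\ge\theta_i^+$, the label is ``high'' with probability at least $0.9$. If $\theta_i\le\theta_i^-$, it is ``low'' with probability at least $0.9$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
(i) Put $t=C_1n$ and $\Omega=\Omega(t)$, and assume $\Omega>0$. Let $\varepsilon_i$ be the right endpoint of the interval
\[
\{\varepsilon\ge0:\ \omega_i(t,k\varepsilon^2/\Omega)\ge\varepsilon\}.
\]
We claim that $\sum_i\varepsilon_i^2\ge\Omega$. Otherwise choose $\varepsilon_i'>\varepsilon_i$ with $\sum_i\varepsilon_i'^2<\Omega$. The allocation $r_i=k\varepsilon_i'^2/\Omega$ then has $\sum_i\omega_i(t,r_i)^2<\Omega$, a contradiction.

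Since $\varepsilon_i/2$ lies in the interval, each $\Theta_i$ contains two points at distance at least $\varepsilon_i/3$ whose distributions satisfy $tD_i(k\varepsilon_i^2/(4\Omega))\le1$. Put the uniform prior on the resulting hypercube, and let $r$ be the allocation from Theorem~\ref{thm:cube}(i). The coordinates with $r_i>2k\varepsilon_i^2/\Omega$ contribute at most $\Omega/2$ to $\sum_i\varepsilon_i^2$. Every other coordinate has $D_i(r_i)\le8/t$, so $\Delta_i\le1/2$ if $C_1$ is large. Any test of such a $Z_i$ errs with probability at least $1/4$, so $\bE(\hat\theta_i-\theta_i)^2\ge\varepsilon_i^2/144$. Summing gives $R_\BB(n)\ge\Omega/288$.

(ii) and (iii) Fix $r\in\calR_k$ and $t>0$, and ignore any coordinate with $|\Theta_i|=0$. Suppose that positive numbers $\varepsilon_i$ and $t_1,t_2,\ldots$ satisfy
\begin{equation}\label{eq:schedule}
\omega_i(t_h,r_i)\le(3/2)^{h-1}\varepsilon_i\qquad\text{for all }i,h.
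\end{equation}
Let $H_i\ge0$ be the least integer with $(2/3)^{H_i}|\Theta_i|\le3\varepsilon_i$. We run steps $h=\max_iH_i,\ldots,2,1$, and coordinate $i$ takes part when $h\le H_i$. It keeps an interval, initially $\Theta_i$. In each step it tests the two trisection points of that interval. It discards the left third on ``high'' and the right third on ``low''.

Before step $h$ the interval has length in $(3\varepsilon_i(3/2)^{h-1},3\varepsilon_i(3/2)^h]$. By \eqref{eq:schedule}, Lemma~\ref{lem:seq} applies with $t_h$ in place of $t$. Taking the majority of $O(h)$ repetitions reduces each error probability to $4^{-h}$. The true $\theta_i$ can leave the interval only through an error. So any point of the final interval has risk at most
\[
9\varepsilon_i^2\Big(1+\sum_h(9/4)^h4^{-h}\Big)\le C\varepsilon_i^2 .
\]
The number of nodes used is at most $C\sum_{h\le\max_iH_i}h\,t_h$.

For (ii), take $t_h=t$ and $\varepsilon_i=\omega_i(t,r_i)+2^{-B}|\Theta_i|$. Then $H_i\le3B$, and at most $CB^2t$ nodes are used.

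For (iii), take $\varepsilon_i=\omega_i(t,r_i)$ and $t_h=t\,2^{-\lfloor(h-1)/\log_{3/2}A\rfloor}$. Doubling gives \eqref{eq:schedule}. It also gives $\varepsilon_i>0$, because $\omega_i(t',r_i)=|\Theta_i|$ for $t'\le1/2$. At most $C(\log A)^2t$ nodes are used.

In both cases choose $t$ so that the number of nodes is at most $n$, and take the infimum over $r$. Finally, doubling gives $\Omega(t/2)\le A^2\Omega(t)$, so the bounds in (iii) match (i).
\end{proof}

\subsection{Application to Gaussian Variance Estimation}

For the following model, \cite[Corollary 6]{bho} gives a lower bound of order $\max\{d^2/(nk^2),d/n\}$ and leaves its optimality open. Recall $\bar k$ and $\Lambda$ from \eqref{eq:Lambda}.

\begin{cor}\label{cor:var}
Let $X\sim\calN(0,\mathrm{diag}(\theta_1,\ldots,\theta_d))$ and $\Theta=[1,2]^d$. For all $n$, $k$ and $d$, with or without public randomness,
\begin{align*}
R_\BB(n)\asymp R_\Seq(n)&\asymp\min\Big\{d,\ \frac{d^2}{n\bar k\Lambda}+\frac{d^3}{(n\bar k)^2}\Big\},\\
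R_\Ind(n)&\asymp\min\Big\{d,\ \frac{d^2}{n\bar k}\Big\}.
\end{align*}
\end{cor}

Thus, for $n\ge d$, the bound of \cite{bho} is tight for interactive protocols exactly when $k\lesssim\log d$ or $k\gtrsim d$. Interaction gains the factor $\Lambda$, which can be of order $\log d$. The reason is that a good quantizer reports the few coordinates that are unusually large relative to their own variances, and it needs estimates of those variances to find them. The proof is in Appendix~\ref{app:var}.

\appendices

\section{Proof of Lemma~\ref{lem:budget}}\label{app:budget}

\emph{Step 1: one message.} Fix $m$ with $p=\bP(M=m)>0$. Let $g_i$ be the density, with respect to $\mu_i$, of the law of $X_i$ given $M=m$. Put
\[
h_i=(g_i-2)_+,\qquad \xi_i=(g_i\wedge2)-1,\qquad K_i=\mu_i(g_i\ln g_i),
\]
so that $g_i-1=h_i+\xi_i$. Define also
\[
N_i=\sup\{\mu_i(uh_i):\ u\ge0,\ \mu_i(u>y)\le y^{-2}\text{ for all }y>0\}.
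\]
Both $h_i$ and $\xi_i^2$ are pointwise at most $4(g_i\ln g_i-g_i+1)$, so
\begin{equation}\label{eq:hxi}
\mu_ih_i\le4K_i,\qquad\mu_i\xi_i^2\le4K_i .
\end{equation}
The conditional law of $X$ has density at most $1/p$ with respect to $\prod_i\mu_i$. Superadditivity of relative entropy and Bessel's inequality therefore give
\begin{equation}\label{eq:super}
\sum_iK_i\le\ln\frac1p,\qquad\sum_i\mu_ih_i^2\le\sum_i\mu_i(g_i-1)^2\le\frac1p .
\end{equation}
The key estimate is that, for a universal $C_0$,
\begin{equation}\label{eq:key}
\sum_iN_i^2\le C_0/p .
\end{equation}

By scaling and duality in $\ell^2$, it suffices to prove $\sum_i\mu_i(u_ih_i)\le Cp^{-1/2}$ whenever $u_i\ge0$, $\mu_i(u_i>y)\le b_i^2/y^2$ and $\sum_ib_i^2\le1$. Write $u_i=u_i'+u_i''$ with $u_i'=u_i1\{u_i\le1\}$. Then $\mu_i(u_i')^4\le2b_i^2$. By H\"older's inequality, \eqref{eq:hxi} and \eqref{eq:super},
\[
\sum_i\mu_i(u_i'h_i)\le\Big(\sum_i\mu_i(u_i')^4\Big)^{1/4}\Big(\sum_i\mu_ih_i\Big)^{1/2}\Big(\sum_i\mu_ih_i^2\Big)^{1/4}
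\le C\sqrt{\ln(1/p)}\;p^{-1/4}\le Cp^{-1/2}.
\]
For the large parts, let $F=\sum_iu_i''(X_i)$, and let $L_i$ count the indices $i'\ne i$ with $u_{i'}(X_{i'})>1$. This count is independent of $X_i$. It is a sum of independent indicators with total mean at most one, so $\bE(1+L_i)^2\le5$. If $F>y$, then the index of the largest summand satisfies $u_i(X_i)(1+L_i)>y$. A union bound gives $\bP(F>y)\le5/y^2$. Since $h_i\le g_i$,
\[
\sum_i\mu_i(u_i''h_i)\le\bE[F|M=m]\le\int_0^\infty\Big(1\wedge\frac5{py^2}\Big)dy=2\sqrt{5/p}.
\]
This proves \eqref{eq:key}.

\emph{Step 2: the allocation.} Let $\bar K_i$ and $\bar N_i$ be the averages of $K_i$ and $N_i^2$ over the message. Thus $\bar K_i=I(X_i;M)$. By \eqref{eq:super} and \eqref{eq:key}, $\sum_i\bar K_i\le k$ and $\sum_i\bar N_i\le C_02^k$. Hence
\[
r_i=\tfrac12\big(\bar K_i+k2^{-k}\bar N_i/C_0\big)
\]
defines an allocation. The supremum defining $N_i$ can be taken over a fixed countable $L^1$-dense set, so $r$ depends measurably on the quantizer.

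\emph{Step 3: splitting $f$.} Fix $i$ and drop it from the notation. If $r=0$, then $X_i$ is independent of $M$. If $r>0$ and $G=G(r)=0$, then $f=0$ almost surely. So assume that both are positive, and put
\[
\lambda=2G/r,\qquad E=\{\ell:v_\ell>\lambda w_\ell\}.
\]
The total price of $E$ is at most $r$. Otherwise we could fill the knapsack from $E$ and obtain a value of at least $\lambda r>G$. Hence $\sum_{\ell\in E}v_\ell\le G$.

With $q_0=0$, call $\{q_{\ell-1}<|f|\le q_\ell\}$ the $\ell$-th shell. The shells cover $\{f\neq0\}$ up to a null set, and those of index at least $\ell$ have total mass at most $2^{1-\ell}$. Write $f=f_1+f_2+f_3$, where the three terms are the restrictions of $f$ to the shells with $\ell\in E$, with $\ell\notin E$ and $\ell\le k$, and with $\ell\notin E$ and $\ell>k$. The variance we must bound is the average over the message of $(\mu(f(g-1)))^2$. We treat the three terms separately.

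The contribution of $f_1$ is at most $\mu f_1^2\le2\sum_Ev_\ell\le2G$.

On the shells of $f_2$ we have $q_\ell^2\le\lambda\ell$. So $\mu\exp(f_2^2/(2\lambda))\le1+\sum_\ell2^{1-\ell}e^{\ell/2}\le C$, and $f_2$ is sub-Gaussian with variance proxy $C\lambda$. The transportation inequality \cite[Lemma 4.18]{blm} gives $(\mu(f_2(g-1)))^2\le C\lambda K$. The average is at most $C\lambda r\le CG$.

On the shells of $f_3$ we have $q_\ell^2\le\lambda k2^{\ell-k}$. Therefore
\[
\mu(|f_3|>y)\le\tau/y^2,\qquad\tau=2\lambda k2^{-k}\le\lambda .
\]
So $(\mu(f_3h))^2\le\tau N^2$, whose average is at most $C\lambda r\le CG$. It remains to bound $\mu(f_3\xi)$. The part of $f_3$ on the shells with $2^{-\ell}\ge r$ has squared $L^2$ norm at most $2J(r)/r$. By Cauchy--Schwarz and \eqref{eq:hxi}, it contributes at most $8J(r)\bar K/r\le16J(r)$. The rest of $f_3$ is supported on a set of mass at most $2r$, so its $L^1$ norm is at most
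\[
\int_0^\infty(2r\wedge\tau y^{-2})\,dy=2\sqrt{2r\tau}.
\]
As $|\xi|\le1$, it contributes at most $8r\tau\le16G$. The lemma follows from \eqref{eq:GJ}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:encoder}}\label{app:encoder}

Call coordinate $i$ \emph{pooled} if $J(r_i)>G(r_i)$ for the function $s_i$, and \emph{listed} otherwise. We build one encoder for each type, put $\alpha_{ii'}=0$ across types, and combine the encoders at the end. The index $i$ is dropped when only one coordinate is involved.

We use the following fact twice. If $|\varphi|\ge q_\ell$ on $\{|s|\ge q_\ell\}$ for every $\ell$ in a set $E$, then
\begin{equation}\label{eq:energy}
\mu\varphi^2\ge\tfrac12\sum_{\ell\in E}v_\ell .
\end{equation}
Indeed, $\mu(|s|\ge q_\ell)\ge2^{-\ell}$, so the decreasing rearrangement of $|\varphi|$ is at least $q_\ell$ on $(2^{-\ell-1},2^{-\ell})$.

\subsection{Pooled coordinates}
Here $0<r\le1/2$. Let $m$ be the largest level with $2^{-m}\ge r$, and let $\varphi$ be $s$ clipped to $[-q_m,q_m]$. By \eqref{eq:energy} and \eqref{eq:GJ}, $r\sigma^2\ge J(r)/2\ge\Phi_k(s;r)/6$. Also $\sigma^2\ge2^{-m}q_m^2\ge rq_m^2$, so $r\psi^2/\sigma^2\le4$ everywhere.

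Pack the pooled coordinates into groups, closing a group as soon as its total budget reaches one. There are at most $k$ groups, each of total budget at most $3/2$. Each group gets one bit, formed as follows.

Go through its active coordinates in a fixed order, and put
\[
y_i=\chi_i\sqrt{r_i}\,\psi_i(X_i)/\sigma_i,\qquad\chi_i=1\Big\{\sum_{i'\text{ before }i}y_{i'}^2<2/\eta\Big\}.
\]
Then $\sum_iy_i^2\le K^2:=2/\eta+4$. Append one more entry so that $\|y\|_2=K$. With a public standard Gaussian vector $\gamma$, independent across groups, send $\zeta=\mathrm{sign}\langle\gamma,y\rangle$. Since $\bE[\zeta\gamma_i|X]=\sqrt{2/\pi}\,y_i/K$, the statistics
\[
T_i=\sqrt{\pi r_i/2}\;\sigma_i\zeta\gamma_i/K
\]
satisfy
\[
\bE[T_i|X]=\beta_i\chi_i\psi_i(X_i),\qquad\bE T_i^2=\frac\pi2\beta_i\sigma_i^2,\qquad\text{where }\beta_i=r_i/K^2 .
\]
Put $a_i=\bE\chi_i$. As $\chi_i$ depends only on earlier coordinates, (a) and (b) hold. Markov's inequality for $\sum y_{i'}^2$ gives (c), with $\alpha_{ii'}=r_{i'}/2$ inside a group and zero across groups.

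Now let $\nu=\mu$. Then $\bE[T_is_i]=a_i\beta_i\mu_i(\varphi_is_i)\ge a_i\kappa_i$. For $i'\ne i$ we have $\bE[\chi_i\psi_is_{i'}]=0$: one of $\psi_i$ and $s_{i'}$ is centered and independent of the other two factors. Within a group, $\bE[T_iT_{i'}]$ is a multiple of $\bE[\gamma_i\gamma_{i'}]=0$. Statistics from different groups are independent and centered. This proves (d).

\subsection{Listed coordinates}
Put $L=k/10$ and $r'=r/10$. By concavity, $G(r')\ge G(r)/10$. So there is a finite set of levels, contained in either $\{\ell\ge L\}$ or $\{\ell<L\}$, on which the knapsack with capacity $r'$ has value
\[
G'\ge G(r)/30\ge\Phi_k(s;r)/90 .
\]
Call the coordinate \emph{rare} in the first case and \emph{frequent} in the second.

Put $\lambda=G'/(2r')$. The levels with $v_\ell<\lambda w_\ell$ contribute at most $G'/2$ to this knapsack. Take the other levels of the finite set in decreasing order of $v_\ell/w_\ell$, until their price reaches $r'$ or none is left. The resulting set $E$ satisfies
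\[
W:=\sum_Ew_\ell\le L+\tfrac12,\qquad\sum_Ev_\ell\ge G'/2,\qquad v_\ell\ge\lambda w_\ell\ \text{ for }\ell\in E.
\]
Define
\[
\varphi=\mathrm{sign}(s)\max\big(\{0\}\cup\{q_\ell:\ell\in E,\ q_\ell\le|s|\}\big).
\]
By \eqref{eq:energy}, $\sigma^2\ge\max\{G'/4,\lambda W/2\}$. Put $\beta=\eta G'/(8\sigma^2)$. Then $\beta<1$ and $\beta\sigma^2\ge c\,\Phi_k(s;r)$.

When $\varphi_i(X_i)\neq0$, coordinate $i$ has a \emph{symbol} $(i,\ell,\pm)$. Here $\ell$ is the least level in $E_i$ with $q_\ell=|\varphi_i(X_i)|$, and the sign is that of $\varphi_i(X_i)$. The \emph{length} of the symbol is $\ell\wedge k$, which is at most $2^\ell w_\ell\le\varphi^2/\lambda$. The \emph{load} of a coordinate is $W$ plus the length of its symbol, if it has one. Since $\varphi^2\le2\psi^2+2\sigma^2$,
\begin{equation}\label{eq:load}
\beta\cdot\text{load}\le\beta\,\frac{2\sigma^2+\varphi^2}\lambda\le\eta r'\Big(1+\frac{\psi^2}{\sigma^2}\Big).
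\end{equation}

Draw independent public bits $B_i\sim\mathrm{Bern}(\beta_i)$. Scan the active coordinates in a fixed order, with the rare ones first. Let $\chi_i=1$ if the total load of the coordinates served before $i$ is less than $L$, and \emph{serve} $i$ if $B_i\chi_i=1$. The message is the set of symbols of the served coordinates. By replaying the scan, the receiver can compute
\[
T_i=B_i\chi_i\psi_i(X_i).
\]
Put $a_i=\bE\chi_i$. Since $\chi_i$ depends only on earlier coordinates and their bits, (a) and (b) hold. Markov's inequality for the total load, with \eqref{eq:load}, gives (c) with $\alpha_{ii'}=r_{i'}/k$. The statements in (d) about $\bE[T_is_{i'}]$ follow as before. Also $\bE[T_iT_{i'}]=0$ under $\mu$, because the factor $\psi$ of the later coordinate is centered and independent of the other factors.

It remains to count the messages for fixed $(B_i)$. Consider the coordinates with $B_i=1$ whose selected predecessors have total $W$ less than $L$. They include all served coordinates, and their own total $W$ is at most $2L+1/2$. So their possible symbols satisfy
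\[
\sum_{\text{symbols}}\text{length}\cdot2^{-\text{length}}\le4L+1 .
\]
This has three consequences.
\begin{itemize}
\item There are at most $(4L+1)2^k/k\le2^{k+1}$ symbols.
\item At most $(4L+1)2^L$ symbols have length less than $L$.
\item At most $2^L\prod(1+2^{-\text{length}})\le2^Le^{4L+1}$ sets of symbols have total length less than $L$.
\end{itemize}
A symbol of a rare coordinate ends the scan, and is then the only symbol in the message. Any other nonempty message consists of a set of total length less than $L$, together with one last symbol of length less than $L$. The number of messages is therefore at most
\[
1+2^{k+1}+(4L+1)4^Le^{4L+1}\le C2^k,
\]
since $(4e^4)^{1/10}<2$.

To reduce this to $2^k$, partition the messages into a universal number $C_2$ of blocks, each of size at most $2^k-1$. Choose one block uniformly with public randomness. Send the message if it lies in that block. Otherwise send a blank, in which case all $T_i$ are set to zero. Given $X$ and $(B_i)$, the message is sent with probability exactly $1/C_2$. So (a)--(d) are preserved with $\beta_i/C_2$ in place of $\beta_i$.

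Finally, a public fair coin chooses between the two encoders, and the statistics of the other type are set to zero. This halves every $\beta_i$ and preserves (a)--(d). \hfill$\square$

\section{Proof of Theorem~\ref{thm:cube}}\label{app:cube}

Let $\mu_i$ and $s_i$ be the midpoint and the secant of the pair $(P_i^0,P_i^1)$.

\emph{Part (ii).} Every node uses Lemma~\ref{lem:encoder}, with all coordinates active and fresh public randomness. For $\nu_i=P_i^{z_i}$ we have $\nu_i\le2\mu_i$, so $\nu_i\psi_i^2\le2\sigma_i^2$. Hence $a_i\ge1/2$ and $\bE T_i^2\le6\kappa_i$. Moreover,
\begin{equation}\label{eq:gap}
P_i^1\psi_i=-P_i^0\psi_i=\mu_i(\varphi_is_i)\ge\sigma_i^2 .
\end{equation}
So $|\bE T_i|\ge\kappa_i/2$, and the sign of $\bE T_i$ identifies $z_i$. By Chebyshev's inequality, the sign of the sum over the nodes is wrong with probability at most $24/(n\kappa_i)$.

\emph{Part (i).} Fix $z$, and take expectations under $\prod_iP_i^{z_i}$. By (B1), we may apply Lemma~\ref{lem:budget} to node $j$ conditionally on $U$ and on the data of the other nodes. Let $r(z)\in\calR_k$ be the average of the resulting allocations over the conditioning and over $j$. Jensen's inequality and concavity give, for every $i$ and $f\in L^2(P_i^{z_i})$,
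\begin{equation}\label{eq:bb}
\sum_j\Var\big(\bE[f(X_i^{(j)})|Y,U]\big)\le Cn\,\Phi_k(f;r_i(z)).
\end{equation}

Suppose first that $\delta=\TV(P_i^0,P_i^1)\le1/2$. Write $P=P_i^{z_i}$ and $Q=P_i^{1-z_i}$, and let $O=(P\wedge Q)/(1-\delta)$. This distribution does not depend on $z$. With $f=(1-dQ/dP)_+$, where $dQ/dP$ is the ratio of the densities, we have $Pf=\delta$ and
\[
\frac{dO}{dP}-1=-\frac{f-\delta}{1-\delta}.
\]
Since $f\le2|s_i|$ and $P\le2\mu_i$, the values of $f$ under $P$ satisfy $v_\ell(f)\le8v_{\ell+1}(s_i)$. Prices are nonincreasing in $\ell$, so $\Phi_k(f;r)\le16D_i(r)$ for all $r$.

Now replace $P$ by $O$ in coordinate $i$ at every node. By (B2), the likelihood ratio of $(Y,U)$ is $\prod_j(1+e_j)$, where
\[
e_j=\bE\Big[\frac{dO}{dP}(X_i^{(j)})-1\,\Big|\,Y,U\Big].
\]
Again by (B2), $\bE[e_je_{j'}]=0$ for $j\ne j'$. By \eqref{eq:bb}, $V:=\sum_j\bE e_j^2\le CnD_i(r_i(z))$. We have
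\[
\Big(1-\prod_j(1+e_j)\Big)_+\le\Big|\sum_je_j\Big|+4\sum_je_j^2 .
\]
This is trivial if $\sum_je_j^2>1/4$, and otherwise follows from $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. The replacement therefore moves the law of $(Y,U)$ by at most $1\wedge(\sqrt V+4V)\le3\sqrt V$ in total variation.

Two vertices that differ only in coordinate $i$ lead to the same law after the replacement. The triangle inequality, convexity of total variation and concavity of $D_i$ give
\[
\Delta_i\le C\,\bE\sqrt{nD_i(r_i(Z))}\le C\sqrt{nD_i(r_i')},\qquad r'=\bE\,r(Z)\in\calR_k .
\]

Suppose next that $\delta=\mu_i|s_i|>1/2$. Then $\mu_i(|s_i|>1/4)>1/3$, so $v_2\ge1/64$ and $D_i(r)\ge(r\wedge1)/64$. Put $r_i''=I(Z_i;Y,U)/n$ for all $i$. The $Z_i$ are independent and $Y$ has at most $nk$ bits, so $r''\in\calR_k$. Pinsker's inequality gives
\[
\Delta_i^2\le1\wedge2nr_i''\le128\,nD_i(r_i'').
\]
The allocation $(r'+r'')/2$ covers both cases. The formula for $n^*$ follows from (i), (ii) and $D_i\le2$. \hfill$\square$

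\section{Proof of Lemma~\ref{lem:seq}}\label{app:seq}

Let $P=P_{i,\theta_i^-}$ and $Q=P_{i,\theta_i^+}$, with midpoint $\mu_i$ and secant $s_i$. By the MLR property, $s_i$ is nondecreasing where it is defined. Extend it to a nondecreasing function from the whole line to $[-1,1]$. Apply Lemma~\ref{lem:encoder}. Then $\varphi_i$ is nondecreasing and $|\varphi_i|\le1$.

Let $\nu_i=P_{i,\theta_i}$ be the true law, and put $\delta_i=\beta_i\nu_i\psi_i$. By \eqref{eq:gap} and stochastic monotonicity, $\delta_i\ge\kappa_i$ if $\theta_i\ge\theta_i^+$, and $\delta_i\le-\kappa_i$ if $\theta_i\le\theta_i^-$. We claim that, for every value of $\theta_i$,
\begin{equation}\label{eq:self}
\nu_i\psi_i^2\le6\sigma_i^2+4|\nu_i\psi_i| .
\end{equation}
Drop the index $i$. If $\theta^-\le\theta\le\theta^+$, then $\nu\varphi^2\le Q\varphi_+^2+P\varphi_-^2\le2\sigma^2$. If $\theta\ge\theta^+$, use that $2\varphi-\varphi^2$ is nondecreasing to get
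\[
\nu\varphi^2\le Q\varphi^2+2(\nu\varphi-Q\varphi)\le2\sigma^2+2\nu\psi .
\]
The case $\theta\le\theta^-$ is symmetric. Now \eqref{eq:self} follows from $\psi^2\le2\varphi^2+2\sigma^2$.

Choose $N\le Ct$ with $N\kappa_i\ge10^4$ for all $i$. This is possible because $\kappa_i\ge c/t$ and $t\ge1/2$. The nodes $j=1,\ldots,N$ apply the quantizer of Lemma~\ref{lem:encoder} in turn, each with fresh public randomness and with the current active set. Coordinate $i$ accumulates its statistics $T_{i,j}$, and becomes inactive as soon as their sum has absolute value at least $N\kappa_i/4$. Let $W_i$ be the final sum. The label is ``high'' if $W_i>0$, and ``low'' otherwise.

Condition on the past at node $j$. By \eqref{eq:self}, for each active $i$ the lemma gives mean $a_{i,j}\delta_i$ for $T_{i,j}$, second moment at most $14(\kappa_i+a_{i,j}|\delta_i|)$, and
\begin{equation}\label{eq:crowd}
1-a_{i,j}\le\eta\sum_{i'\text{ active}}\alpha_{ii'}a_{i',j}\big(7+4|\delta_{i'}|/\kappa_{i'}\big).
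\end{equation}
In what follows, sums over $j$ run over the nodes at which $i$ is active. Let $A_i=\sum_ja_{i,j}$ and $y=|\delta_i|\,\bE A_i$. Then $W_i-\delta_iA_i$ is the final value of a mean-zero martingale, and $\bE\sum_jT_{i,j}^2\le14(N\kappa_i+y)$. Since $|W_i|\le N\kappa_i/4+\max_j|T_{i,j}|$,
\[
y=|\bE W_i|\le N\kappa_i/4+\sqrt{14(N\kappa_i+y)} .
\]
As $N\kappa_i\ge10^4$, this forces $y\le N\kappa_i$. The bound holds for every coordinate, however large its drift. Summing \eqref{eq:crowd} over the nodes therefore gives
\[
\bE\sum_j(1-a_{i,j})\le11\eta N .
\]
Also $\bE(W_i-\delta_iA_i)^2\le28N\kappa_i$. So, with probability at least $1-22\eta-448/10^4>0.9$,
\[
\sum_j(1-a_{i,j})<N/2\qquad\text{and}\qquad|W_i-\delta_iA_i|<N\kappa_i/4 .
\]
Suppose that this event occurs and that $\theta_i\ge\theta_i^+$. If $i$ became inactive, then $|W_i|\ge N\kappa_i/4$ and $W_i>-N\kappa_i/4$, so $W_i>0$. Otherwise $A_i>N/2$, so $W_i>N\kappa_i/4$. The case $\theta_i\le\theta_i^-$ is symmetric. \hfill$\square$

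\section{Proof of Corollary~\ref{cor:examples}}\label{app:examples}

For $r>0$ put $\bar r=r\wedge1$ and $\Lambda_r=\min\{k,\log(2+1/r)\}$. We prove a slightly more general form of (i). If $q_\ell\asymp(\ell\wedge T)^{1/p}$ for some $T\in[1,\infty]$, then, uniformly in $T$,
\begin{equation}\label{eq:weibull}
\Phi_k(f;r)\asymp\bar r\,(\Lambda_r\wedge T)^{2/p-1}.
\end{equation}

For $\ell\le k$ we have $v_\ell/w_\ell\lesssim(\ell\wedge T)^{2/p-1}$. For $\ell>k$ we have $v_\ell/w_\ell\lesssim v_k/w_k$. So the levels up to $\ell_0=\lceil2\log(2+1/r)\rceil$ contribute $O(r(\Lambda_r\wedge T)^{2/p-1})$ to $G(r)$. The remaining levels have total value $O(2^{-\ell_0/2})=O(r)$. The second term in \eqref{eq:phi} is $O(r)$, and $\Phi_k=O(1)$ always. This proves the upper bound.

For the lower bound, use the single level $\ell=\lfloor\Lambda_r\wedge T\rfloor$. Its price is at least $\bar r/3$. Taking $x_\ell=\bar r/(3w_\ell)$ gives the value $\bar rq_\ell^2/(3\ell)$. This proves \eqref{eq:weibull}, and (i) is the case $T=\infty$, $r=k/d$.

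In (ii), $\sup_\ell v_\ell/w_\ell\asymp v_k/w_k\asymp2^{2k/\gamma}/k$, and $r=k/d\le w_k$. So $G(r)\asymp2^{2k/\gamma}/d$. The second term in \eqref{eq:phi} is $O(k/d)$.

In (iii), let $m$ be the least level with $2^{-m}<\theta$. Then $q_\ell=1/\theta$ for $\ell\ge m$, and $q_\ell\le2$ otherwise. The ratio $v_\ell/w_\ell$ is largest, up to a constant, at $\ell=m$, and $\sum_\ell v_\ell\asymp v_m\asymp1/\theta$. Hence $\Phi_k\asymp\theta^{-1}(1\wedge r/w_m)$, where $w_m\asymp\max\{\theta\log(1/\theta),k2^{-k}\}$. \hfill$\square$

\section{Proof of Corollary~\ref{cor:var}}\label{app:var}

\emph{Interactive protocols.} The family is MLR in $X_i^2$. For $1\le a<b\le2$ and $\varepsilon=b-a$, the secant is
\[
s(x)=\tanh\Big(\frac{\varepsilon(x^2-\tau)}{4ab}\Big),\qquad\tau=\frac{ab\ln(b/a)}{b-a}\in[a,b].
\]
Under the midpoint distribution, the level-$\ell$ quantile of $|X_i^2-\tau|$ is of order $\ell$, uniformly in $a$ and $b$. So $q_\ell\asymp\varepsilon(\ell\wedge1/\varepsilon)$. By \eqref{eq:weibull}, $D_k\asymp\bar r\min\{\varepsilon^2\Lambda_r,\varepsilon\}$. Therefore
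\[
\omega_i(t,r)^2\asymp\min\Big\{1,\ \frac1{t\bar r\Lambda_r}+\frac1{(t\bar r)^2}\Big\},
\]
and $\omega_i(t,0)=1$. The doubling condition holds with a universal constant. In any allocation, at least half of the coordinates have $r_i\le2k/d$. Hence $\Omega(n)\asymp d\,\omega_1(n,k/d)^2$, and Theorem~\ref{thm:risk}(iii) gives the first formula.

\emph{Independent protocols.} For the upper bound, each node sends $1\{X_i^2>1\}$ for $\bar k$ coordinates, taken cyclically. The probability of this event is a bi-Lipschitz function of $\theta_i\in[1,2]$. Inverting it gives risk $O(d^2/(n\bar k))$ when $n\bar k\ge d$. Otherwise a constant estimator suffices.

For the lower bound, condition on $U$. Fix a node with message $M_j$, a coordinate $i$, and the other parameters $\theta_{-i}$. The function $g(x)=\bP(M_j=m|X_i^{(j)}=x)$ does not depend on $\theta_i$. This is where we use that the protocol is independent.

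Write $p_t$, $\bE_t$ and $S_t$ for the density, expectation and score of $\calN(0,t)$. For $t\in[1,3/2]$ we have $(1+S_t^2)p_t\le Cp_2$. Put $u=\sqrt g$ and $\bar u=\bE_tu$. By Cauchy--Schwarz,
\[
(\bE_t[gS_t])^2=\big(\bE_t[(u+\bar u)(u-\bar u)S_t]\big)^2\le4\,\bE_t[g]\;\bE_t[(u-\bar u)^2S_t^2].
\]
Since $(\bar u-\bE_2u)^2\le\bE_t(u-\bE_2u)^2$, the last expectation is at most
\[
C\,\Var_2(\sqrt g)\le C\,\bE_2\Big[g\ln\frac g{\bE_2g}\Big].
\]
Divide by $\bE_tg$ and sum over $m$. The Fisher information of $M_j$ about $\theta_i$, at any $\theta_i\in[1,3/2]$, is thus at most $C$ times the mutual information $I(X_i^{(j)};M_j)$ computed at $\theta_i=2$.

Draw the $\theta_i$ independently. With probability $1/2$ put $\theta_i=2$, and otherwise draw it from a smooth density $\rho$ on $[1,3/2]$ that vanishes at the endpoints and has finite Fisher information $I(\rho)$. The van Trees inequality \cite{gill} bounds the Bayes risk for a scalar parameter below by the reciprocal of $I(\rho)$ plus the average Fisher information of the data. Apply it given $\theta_{-i}$ and the event $\theta_i\ne2$, and then use Jensen's inequality. Since $\theta_i=2$ has prior probability $1/2$, this gives
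\[
\bE(\hat\theta_i-\theta_i)^2\ge\frac c{1+\sum_jI(X_i^{(j)};M_j|\theta)} .
\]
For every node, $\sum_iI(X_i^{(j)};M_j|\theta)\le k$. By convexity, the total risk is at least $cd^2/(d+nk)$. Together with $R_\Ind(n)\ge R_\BB(n)\ge cd/n$, this proves the second formula.

\emph{Removing public randomness.} The independent protocol above uses none. For the sequential protocol we use Newman's argument \cite{newman}. We may assume $nk\ge d$, since otherwise a constant estimator is optimal up to a constant.

Given $U$, the risk lies in $[0,d]$ and is $Cnd^2$-Lipschitz in $\theta$ for the maximum norm. Take a grid of mesh $1/(n^2d)$ in $[1,2]^d$. By Hoeffding's inequality and a union bound over the grid, there is a list of $O(n^2d\log(2nd))$ values of $U$ whose average risk exceeds the original risk by $O(d/n)$, at every $\theta$. An index into this list takes $O(\log(2nd))=O(nk)$ bits. So $O(n)$ additional nodes can draw it privately and announce it at the start. The claimed rate is at least of order $d/n$, and it changes by a constant factor when $n$ does. \hfill$\square$

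\end{document}
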